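\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[letterpaper,total={6in,8.5in},top=1.3in]{geometry}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{IntroA}{Theorem \ref{thm:anosov}}
\newtheorem*{IntroB}{Theorem \ref{thm:char}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Non-positive Curvature and Anosov Thermostats]{Holomorphic Differentials, Non-positive Curvature and Anosov Thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a closed oriented surface of negative curvature, every holomorphic differential of degree $m\geqslant 2$, however large, defines an Anosov thermostat. Mettler and Paternain proved this for $m=2$, and for $m\geqslant 3$ when the metric and the differential solve the coupled vortex equations. In non-positive curvature we determine exactly which of these thermostats are Anosov. We also prove a converse: all twisted holomorphic differentials of a Weyl structure define Anosov thermostats if and only if the structure comes from a metric whose curvature is non-positive and does not vanish identically along any geodesic.
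\end{abstract}

\maketitle

\section{Introduction}

We study the hyperbolicity of a family of flows introduced by Mettler and Paternain~\cite{MP19}. Let $(M,g)$ be a closed connected oriented Riemannian surface with $\chi(M)<0$, and let $\theta$ be a real $1$-form on $M$. We call a differential $A$ of degree $m\geqslant 2$ \textit{$\theta$-holomorphic} if
\begin{equation}\label{eq:hol}
\db A=(m-1)\,\theta^{0,1}\otimes A .
\end{equation}
The \textit{thermostat of $(g,A,\theta)$} is the flow on the unit tangent bundle $SM$ generated by $X+(a-V\theta)V$. Here $X$ and $V$ are the geodesic and vertical vector fields, and $a(x,v)=\operatorname{Im}A_x(v,\dots,v)$. When $\theta=0$, so that $A$ is holomorphic, we speak of the thermostat of $(g,A)$. In~\cite{MP19} the data are coupled by the further equation
\begin{equation}\label{eq:vortex}
K_g-\delta_g\theta=-1+(m-1)|A|^2_g ,
\end{equation}
and the main result~\cite[Theorem 5.1]{MP19} states that the flow is Anosov if $\theta=0$ and~\eqref{eq:vortex} holds. This was extended to fractional degrees in~\cite{MP22}. For $m=2$, Ceki\'c and Paternain~\cite{CP} identified these flows with the quasi-Fuchsian flows of Ghys.

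For a given holomorphic differential, \eqref{eq:vortex} singles out one metric in the conformal class, and this metric is negatively curved~\cite[Lemma 5.2, Remark 5.3]{MP19}. For an arbitrary negatively curved metric, \cite[Proposition 4.7]{MP19} gives a dominated splitting, but it gives the Anosov property only for $m=2$. The analogous statement for holomorphic $1$-forms is due to Wojtkowski~\cite{W2}. Our first result removes the coupling in all degrees and also settles the borderline case of non-positive curvature.

\begin{IntroA}
Suppose $K_g\leqslant 0$ and let $A$ be a holomorphic differential of degree $m\geqslant 2$. The thermostat of $(g,A)$ fails to be Anosov if and only if there is a unit speed geodesic $\gamma:\R\to M$ along which $K_g$ vanishes and $A(\dot\gamma,\dots,\dot\gamma)$ is a real constant. In particular, if $K_g<0$, then the thermostat is Anosov for every $A$.
\end{IntroA}

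For $A=0$ this is Eberlein's criterion~\cite{Eb}. For $A\neq0$ the obstruction is rare. Even if $g$ has flat cylinders, the thermostat of $(g,cA)$ is Anosov for all $c\in\C\setminus\{0\}$ outside countably many rays, see Corollary~\ref{cor:rays}.

The proof in~\cite{MP19} estimates a Riccati equation using the bound $(m-1)|A|_g^2<1$, which comes from~\eqref{eq:vortex}. No such bound is available here. We replace the quadratic forms of Lewowicz~\cite{Lew} and Wojtkowski~\cite{W3} by a function that is homogeneous of degree $m$. With this degree of homogeneity, the terms of its derivative that involve $A$ combine into squares.

It is natural to ask whether Theorem~\ref{thm:anosov} extends to all metrics with Anosov geodesic flow, or to all pairs $(g,\theta)$ with $K_g-\delta_g\theta<0$. Both extensions are false, and we find the exact class of pairs for which the conclusion holds.

\begin{IntroB}
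For a metric $g$ and a $1$-form $\theta$ on $M$ the following are equivalent:
\begin{itemize}
\item[(i)] for every $m\geqslant2$, the thermostat of $(g,A,\theta)$ is Anosov for all $\theta$-holomorphic differentials $A$ of degree $m$, including $A=0$;
\item[(ii)] the same holds for infinitely many $m$;
\item[(iii)] $\theta=du$ for some function $u$, and the curvature of $\e^{-2u}g$ is non-positive and does not vanish identically along any complete geodesic of $\e^{-2u}g$.
\end{itemize}
\end{IntroB}

There are two separate obstructions. In every sufficiently large degree, a single point with $K_g-\delta_g\theta>0$ yields a thermostat with conjugate points (Theorem~\ref{thm:conj}), and a non-exact $\theta$ yields a thermostat with a trapping solid torus (Theorem~\ref{thm:trap}). Both constructions use differentials that concentrate along a curve. These are twisted versions of the Lagrangian states of Borthwick, Paul and Uribe~\cite{BPU}. We do not know whether the degree in Theorem~\ref{thm:trap} can be prescribed.

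The last section contains two counterexamples in prescribed degrees. For each $m\geqslant 2$, an Anosov geodesic flow is not enough to make the thermostats of degree $m$ Anosov. Moreover, the conclusion fails for sums of holomorphic differentials of two different degrees, whatever the metric.

\section{Preliminaries on thermostats and differentials}

Metrics, forms and differentials are smooth. Let $J$ be the rotation by $\pi/2$ and put $H=[V,X]$. The vector fields $X,H,V$ preserve the Liouville measure and satisfy
\[
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=K_gV .
\]
On functions pulled back from $M$, the Laplacian is $\Delta=X^2+H^2$. Viewing $\theta$ as a function on $SM$, we have $V\theta(x,v)=\theta(Jv)$. The curvature of the Weyl structure defined by $(g,\theta)$ is
\[
R=R_{g,\theta}:=K_g-\delta_g\theta=K_g+X\theta+HV\theta .
\]
Its integral with respect to the area form $\Omega_g$ is $2\pi\chi(M)$.

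\subsection{The linearised flow}
For $\lambda\in C^\infty(SM)$ let $\phi$ be the thermostat generated by $F=X+\lambda V$. Its orbits project to the unit speed curves with geodesic curvature $\lambda(\gamma,\dot\gamma)$. Modulo $\R F$ we have $d\phi_t(\xi)=yH+\dot yV$, where
\begin{equation}\label{eq:jacobi}
\ddot y-(V\lambda)\dot y+\kappa y=0,\qquad \kappa=K_g-H\lambda+\lambda^2,
\end{equation}
see~\cite[\S2]{MP19}. This defines a linear cocycle $\Psi_t$ on $SM\times\R^2$. It is \textit{hyperbolic} if there is a continuous invariant splitting into lines $E^s\oplus E^u$ that contract uniformly exponentially in forward and backward time, respectively. The thermostat has \textit{conjugate points} if a non-zero solution of~\eqref{eq:jacobi} along some orbit vanishes twice.

We use the following known results.
\begin{itemize}
\item[(F1)] A thermostat is Anosov if and only if $\Psi_t$ is hyperbolic~\cite[Proposition 5.1]{W1}.
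\item[(F2)] An Anosov thermostat has no conjugate points~\cite{DP}, cf.~\cite[\S3]{MP19}.
\item[(F3)] The closed orbits of an Anosov thermostat are dense, since by Ghys~\cite{Gh} it is orbit equivalent to the geodesic flow of a hyperbolic metric.
\item[(F4)] If $R_{g,\theta}<0$, then the thermostat of $(g,0,\theta)$ is Anosov~\cite[Theorem 5.2]{W2}.
\end{itemize}
We call the projected orbits of $(g,0,\theta)$ the \textit{W-geodesics} of $(g,\theta)$. They are the curves with geodesic curvature $k=-\theta(J\dot\gamma)$. A W-geodesic traversed backwards is again a W-geodesic.

\subsection{Differentials as functions}
A differential $A$ of degree $m$ corresponds to the function $f(x,v)=A_x(v,\dots,v)$ in
\[
\mathcal H_m:=\{f\in C^\infty(SM,\C):Vf=imf\}.
\]
We write $f=b+ia$, so that $Va=mb$, $Vb=-ma$ and $|f|=|A|_g$. By~\cite[Lemma 4.1]{MP19} and its proof, \eqref{eq:hol} is equivalent to $D_mf=0$, where
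\[
D_m:=X+iH-(m-1)(\theta+iV\theta):\mathcal H_m\to\mathcal H_{m-1}.
\]
The real part of this equation is
\begin{equation}\label{eq:real}
Xb-Ha=(m-1)(b\theta-aV\theta).
\end{equation}
The next lemma restates the choice of gauge made in~\cite[Lemma 4.5]{MP19}.

\begin{Lemma}
Let $A$ be $\theta$-holomorphic and $\lambda=a-V\theta$. With $z=\dot y-(b+\theta)y$, equation~\eqref{eq:jacobi} becomes
\begin{equation}\label{eq:system}
\dot y=(b+\theta)y+z,\qquad
\dot z=(m-1)bz+\big((m-1)(a^2+b^2)-R\big)y .
\end{equation}
\end{Lemma}

\begin{proof}
Put $p=b+\theta$. Then $\dot z=(V\lambda-p)z-\kappa_py$, where $\kappa_p=\kappa+Fp+p(p-V\lambda)$. We have $V\lambda-p=(m-1)b$ and $\lambda+Vp=-(m-1)a$. Hence
\[
\kappa_p=R+Xb-Ha-(m-1)a(a-V\theta)-(m-1)b(b+\theta),
\]
which equals $R-(m-1)(a^2+b^2)$ by~\eqref{eq:real}.
\end{proof}

The cocycle defined by~\eqref{eq:system} is conjugate to $\Psi_t$, so we may use it to test hyperbolicity.

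\subsection{Conformal changes}\label{sub:conformal}
Let $\hat g=\e^{2u}g$. Then
\begin{equation}\label{eq:conformal}
R_{\hat g,\theta}\,\Omega_{\hat g}=(R_{g,\theta}-\Delta u)\,\Omega_g ,
\end{equation}
and the geodesic curvature of a $g$-unit speed curve changes to $\hat k=\e^{-u}(k-du(J\dot\gamma))$. We use this in two ways.

First, the triples $(g,A,\theta)$ and $(\hat g,\e^{(m-1)u}A,\theta+du)$ define the same oriented curves, and one satisfies~\eqref{eq:hol} if and only if the other does. After rescaling unit vectors, their thermostats differ by a smooth time change. So either both are Anosov or neither is.

Second, we may change the metric and keep $\theta$. This does not affect~\eqref{eq:hol}. By~\eqref{eq:conformal}, every $2$-form with integral $2\pi\chi(M)$ equals $R_{\hat g,\theta}\Omega_{\hat g}$ for some $u$. A curve is a reparametrised W-geodesic of $(\hat g,\theta)$ precisely when
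\begin{equation}\label{eq:wgeo}
k+\theta(J\dot\gamma)=du(J\dot\gamma).
\end{equation}

Near an embedded unit speed curve $\gamma$ we use Fermi coordinates $(t,n)\mapsto\exp_{\gamma(t)}(nJ\dot\gamma(t))$. We write $\Gamma(t)=(\gamma(t),\dot\gamma(t))$ and $\vartheta(t)=\theta(\dot\gamma(t))$.

\section{Homogeneous functions and hyperbolicity}

For a real number $m>1$ consider the continuous function
\[
G(y,z)=\operatorname{sgn}(y)\,|y|^{m-1}z
\]
on $\R^2$. It satisfies $G(rw)=|r|^mG(w)$ and $|G(w)|\leqslant|w|^m$. For $m=2$ it is the quadratic form used in~\cite[Theorem 3.7]{MP19}. The following is a variant of the criteria in~\cite{Lew,W3}.

\begin{Proposition}\label{prop:test}
Let $\Psi_t$ be a continuous $GL(2,\R)$-cocycle over a flow on a compact manifold $N$. Suppose that for all $x\in N$ and $w\neq0$, the function $t\mapsto G(\Psi_t(x)w)$ is non-decreasing and non-constant on $\R$. Then $\Psi_t$ is hyperbolic.
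\end{Proposition}

\begin{proof}
The sets $\{(x,w)\in N\times S^1:G(\Psi_T(x)w)>G(\Psi_{-T}(x)w)\}$ are open, increase with $T$ and cover $N\times S^1$. So one of them is all of $N\times S^1$. Put $\tau=2T$ for this $T$. By the cocycle property, homogeneity and compactness, there is $c>0$ such that
\[
G(\Psi_\tau w)-G(w)\geqslant c|w|^m,\qquad G(w)-G(\Psi_{-\tau}w)\geqslant c|w|^m
\]
for all base points and all $w$. If $G(w)\geqslant0$, then $G(\Psi_\tau w)$ is at least $c|w|^m$ and at least $(1+c)G(w)$. Therefore
\[
|\Psi_{j\tau}w|^m\geqslant G(\Psi_{j\tau}w)\geqslant c(1+c)^{j-1}|w|^m\qquad(j\geqslant1).
\]
The same argument applies backwards when $G(w)\leqslant0$. Hence there are $c',\mu>0$ such that for $t\geqslant0$
\begin{equation}\label{eq:growth}
|\Psi_{\pm t}w|\geqslant c'\e^{\mu t}|w|\qquad\text{whenever }\pm G(w)\geqslant0 .
\end{equation}

Define the invariant sets
\begin{align*}
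E^u(x)&=\{w:G(\Psi_t(x)w)\geqslant0\text{ for all }t\},\\
E^s(x)&=\{w:G(\Psi_t(x)w)\leqslant0\text{ for all }t\}.
\end{align*}
By monotonicity, each corresponds to a nested intersection of non-empty compact subsets of $\R\mathbb{P}^1$. Thus they contain lines $\ell^u$ and $\ell^s$. By~\eqref{eq:growth}, vectors in $E^u$ grow in forward time and decay in backward time at a uniform exponential rate, and the opposite holds for $E^s$. In particular $\ell^u\neq\ell^s$.

A vector outside $\ell^u$ has a non-zero component along $\ell^s$, so it is unbounded in backward time. Hence $E^u=\ell^u$, and similarly $E^s=\ell^s$. Both line fields have closed graphs in $N\times\R\mathbb{P}^1$, so they are continuous.
\end{proof}

\begin{Lemma}\label{lem:identity}
Let $(y,z)$ be a non-zero solution of~\eqref{eq:system}. The zeros of $y$ are isolated, and away from them
\[
\frac{\dot G}{|y|^{m-2}}=(m-1)\Big(z+\big(b+\tfrac{\theta}{2}\big)y\Big)^2+\Big((m-1)\big(a^2-b\theta-\tfrac{\theta^2}{4}\big)-R\Big)y^2 .
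\]
In particular, for $\theta=0$,
\begin{equation}\label{eq:key}
\dot G=|y|^{m-2}\Big((m-1)\dot y^2+\big((m-1)a^2-K_g\big)y^2\Big).
\end{equation}
\end{Lemma}

\begin{proof}
At a zero of $y$ we have $\dot y=z\neq0$. Elsewhere $\dot G=|y|^{m-2}((m-1)\dot yz+y\dot z)$, and~\eqref{eq:system} gives
\[
(m-1)\dot yz+y\dot z=(m-1)\big(z^2+(2b+\theta)yz+(a^2+b^2)y^2\big)-Ry^2 .
\]
Now complete the square.
\end{proof}

\section{The case of non-positive curvature}

\begin{Theorem}\label{thm:anosov}
Suppose $K_g\leqslant 0$ and let $A$ be a holomorphic differential of degree $m\geqslant 2$. The thermostat of $(g,A)$ fails to be Anosov if and only if there is a unit speed geodesic $\gamma:\R\to M$ along which $K_g$ vanishes and $A(\dot\gamma,\dots,\dot\gamma)$ is a real constant. In particular, if $K_g<0$, then the thermostat is Anosov for every $A$.
\end{Theorem}

\begin{proof}
Along a non-zero solution of~\eqref{eq:system}, the function $G$ is continuous, and by~\eqref{eq:key} its derivative is non-negative off a discrete set. So $G$ is non-decreasing.

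Suppose the flow is not Anosov. By (F1) and Proposition~\ref{prop:test}, $G$ is constant along some non-zero solution. Then~\eqref{eq:key} shows that $\dot y=0$, $a=0$ and $K_g=0$ wherever $y\neq0$. Since the zeros of $y$ are isolated, $y$ is a non-zero constant, and $a$ and $K_g$ vanish along the whole orbit. The orbit therefore projects to a geodesic. Moreover $z=-by$, so $G=-b|y|^m$, and $b$ is constant.

Conversely, a geodesic as in the statement has $a=0$, so it lifts to an orbit of the thermostat. Along this orbit $(y,z)=(1,-b)$ is a constant solution of~\eqref{eq:system}. A hyperbolic cocycle has no non-zero bounded solution, so the flow is not Anosov.
\end{proof}

\begin{Corollary}\label{cor:rays}
Suppose $K_g\leqslant0$ and let $A\neq0$ be holomorphic of degree $m\geqslant2$. For all but countably many $\alpha\in\R$, the thermostat of $(g,r\e^{i\alpha}A)$ is Anosov for every $r>0$.
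\end{Corollary}

\begin{proof}
Take a closed connected branched cover of $M$ on which $A$ pulls back to $\omega^m$ for a holomorphic $1$-form $\omega$. On the translation surface defined by $\omega$, every complete straight line is dense unless its direction lies in a certain countable set~\cite[Theorem 1.8]{MT}.

Suppose the thermostat of $(g,r\e^{i\alpha}A)$ is not Anosov, and let $\gamma$ be the geodesic given by Theorem~\ref{thm:anosov}. Then $|A|_g$ is constant along $\gamma$. The constant is positive because the zeros of $A$ are isolated. Thus $\gamma$ lifts to a complete straight line whose direction $\alpha'$ satisfies $\e^{i(m\alpha'+\alpha)}=\pm1$. Since $\chi(M)<0$, the differential $A$ has a zero, so this line is not dense. This leaves countably many possibilities for $\alpha'$, and hence for $\alpha$.
\end{proof}

Lemma~\ref{lem:identity} and Proposition~\ref{prop:test} also give a sufficient condition when $\theta\neq0$.

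\begin{Corollary}
If $A$ is $\theta$-holomorphic of degree $m\geqslant2$ and
\[
R_{g,\theta}+(m-1)\big(|\theta|_g|A|_g+\tfrac14|\theta|_g^2\big)<0,
\]
then the thermostat of $(g,A,\theta)$ is Anosov. \qed
\end{Corollary}

\begin{Remark}
The proof of Theorem~\ref{thm:anosov} uses only compactness, the bracket relations and the equations $Vf=imf$ and $(X+iH)f=0$ for a real number $m>1$. It therefore applies unchanged to the holomorphic differentials of fractional degree on roots of $SM$ considered in~\cite{MP22}.
\end{Remark}

\section{Differentials concentrating along a curve}

For the converse we need $\theta$-holomorphic differentials with almost prescribed values along a curve. The construction follows a standard pattern, cf.~\cite{BPU,Ti}: we take an almost holomorphic extension and correct it by H\"ormander's $L^2$ method~\cite{Ho}. We say that a sequence of differentials is $O(m^{-\infty})$ if the corresponding functions on $SM$ are $O(m^{-N})$ in $C^j$ for all $j$ and $N$.

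\begin{Proposition}\label{prop:beam}
Suppose $R_{g,\theta}<0$. Let $\gamma$ be a W-geodesic that is either a simple closed curve or an embedded compact arc. Let $\beta$ be a smooth real function on $\gamma$, vanishing near the endpoints in the case of an arc. Then there are a $(1,0)$-form $s$, a function $\sigma:M\to\C$ and $\theta$-holomorphic differentials $A_m$ of degree $m\geqslant2$ with the following properties, where $S(x,v)=s_x(v)$:
\begin{itemize}
\item[(a)] $s(\dot\gamma)=1$ and $\sigma=\beta$ along $\gamma$;
\item[(b)] $D_m(\sigma S^m)=0$ at all points of $SM$ over $\gamma$;
\item[(c)] $A_m=\sigma s^m+O(m^{-\infty})$.
\end{itemize}
\end{Proposition}

\begin{proof}
Consider the equations
\begin{equation}\label{eq:formal}
(X+iH)S-(\theta+iV\theta)S=0,\qquad (X+iH)\sigma+(\theta+iV\theta)\sigma=0
\end{equation}
for $S\in\mathcal H_1$ and $\sigma\in\mathcal H_0$. Trivialise $SM$ near $\gamma$ by the vector field $\partial_t/|\partial_t|$. Each equation then has the form $\partial_nw=c_1\partial_tw+c_0w$ with smooth coefficients. So the values in (a) determine formal power series solutions in $n$. By Borel's lemma there are smooth $S$ and $\sigma$ satisfying (a) for which the left hand sides $P$ and $Q$ of~\eqref{eq:formal} vanish to infinite order over $\gamma$. The Taylor coefficients of $\sigma$ are supported in $\operatorname{supp}\beta$, so we may take $\sigma$ supported in $\{t\in\operatorname{supp}\beta,\ |n|\leqslant n_0\}$ with $n_0$ as small as we like. Now
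\[
r_m:=D_m(\sigma S^m)=m\sigma S^{m-1}P+S^mQ,
\]
which proves (b).

Next we show that $|S|$ decays away from $\gamma$. Near $\Gamma$ write $S=\e^{\rho+i\alpha}$ with $\rho=\alpha=0$ on $\Gamma$. Here $\rho$ is a function on $M$ and $V\alpha=1$. Up to terms vanishing to infinite order over $\gamma$,
\[
X\rho-H\alpha=\theta,\qquad H\rho+X\alpha=V\theta .
\]
Since $\dot\Gamma=X-(V\theta)V$, we have $X\alpha=V\theta$ on $\Gamma$. Hence $H\rho=0$ there, and $d\rho=0$ along $\gamma$. On $\Gamma$ we also get
\[
\Delta\rho=X\theta+HV\theta+[X,H]\alpha=R .
\]
Thus $\rho=\frac12R(\gamma(t))n^2+O(n^3)$. For small $n_0$ there is therefore $c>0$ with $\frac12\leqslant|S|\leqslant\e^{-cn^2}$ over $\operatorname{supp}\sigma$. For every $N$, the derivatives of $r_m$ of order $j$ are bounded by
\[
C_{j,N}\,m^{j+1}|n|^{2N}\e^{-cmn^2}=O(m^{j+1-N}).
\]
So $r_m=O(m^{-\infty})$.

It remains to solve $D_mw_m=r_m$ with $w_m=O(m^{-\infty})$. Put $\tilde X=X-i(m-1)(V\theta)$ and $\tilde H=H+i(m-1)\theta$. These operators are skew-symmetric on $L^2(SM)$. On $\mathcal H_{m-1}$ we have $D_m^*=-(\tilde X-i\tilde H)$ and $[\tilde X,\tilde H]=i(m-1)R$. Hence for $h\in\mathcal H_{m-1}$
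\[
\|D_m^*h\|^2=\|\tilde Xh\|^2+\|\tilde Hh\|^2-(m-1)\langle Rh,h\rangle\geqslant(m-1)\min|R|\,\|h\|^2 .
\]
As an operator on differentials on $M$, $D_mD_m^*$ is elliptic and self-adjoint, so this inequality makes it invertible. The function $w_m=D_m^*(D_mD_m^*)^{-1}r_m\in\mathcal H_m$ solves $D_mw_m=r_m$ and satisfies $\|w_m\|\leqslant C\|r_m\|$.

In a holomorphic coordinate $\zeta$, and with respect to the powers of the unit frame $d\zeta/|d\zeta|_g$, the operator $D_m$ is a fixed non-vanishing function times $\partial_{\bar\zeta}+mq_1+q_0$. Here $q_0,q_1$ are smooth and independent of $m$. Applying interior estimates for $\partial_{\bar\zeta}$ repeatedly, we lose only a power of $m$ with each derivative. By Sobolev embedding, and since $Vw_m=imw_m$, we obtain $w_m=O(m^{-\infty})$. The differential $A_m$ corresponding to $\sigma S^m-w_m$ satisfies~\eqref{eq:hol} and (c).
\end{proof}

\section{Positive curvature and conjugate points}

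A differential of size $1/m$ affects~\eqref{eq:system}, in the limit $m\to\infty$, only through the friction term $(m-1)bz$. We choose this friction so that it magnifies any positive curvature.

\begin{Theorem}\label{thm:conj}
If $R_{g,\theta}\leqslant0$, then no thermostat of a $\theta$-holomorphic differential has conjugate points. If $R_{g,\theta}(x_0)>0$ for some $x_0$, then for every sufficiently large $m$ there is a $\theta$-holomorphic differential $A$ of degree $m$ such that the thermostat of $(g,A,\theta)$ has conjugate points.
\end{Theorem}

\begin{proof}
The first claim is a special case of~\cite[Theorem 1.1]{EM}. Directly, the off-diagonal coefficients of~\eqref{eq:system} are non-negative, so the solution starting at $(y,z)=(0,1)$ has $y,z>0$ at all later times.

Now assume $R(x_0)>0$, and let $\gamma$ be a short W-geodesic with $\gamma(0)=x_0$.

\smallskip
\textit{Step 1: an auxiliary metric.} We construct $u\in C^\infty(M)$ with $\Delta u>R$ everywhere and $u=Cn^2$ near $x_0$. Choose $C$ and a small closed disc $B$ around $x_0$ such that $u_2:=Cn^2$ satisfies $\Delta u_2>R$ on $B$. Since $R$ has negative mean, there is $u_0$ with $\Delta u_0>R$ on $M$. Let $\zeta$ be a holomorphic coordinate centred at $x_0$ and $\psi$ a cut-off function equal to $1$ near $x_0$. For small $\varepsilon>0$, the function
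\[
u_1=u_0+\varepsilon\psi\log|\zeta|+C'
\]
satisfies $\Delta u_1>R$ on $M\setminus\{x_0\}$. Choose $C'$ so that $u_1>u_2+2$ near $\partial B$.

Take a smooth convex function $\varrho$ with $\varrho(r)=|r|$ for $|r|\geqslant1$. Let $u=u_1$ outside $B$, and on $B$ let $u$ be the regularised maximum
\[
u=\tfrac12(u_1+u_2)+\varrho\big(\tfrac12(u_1-u_2)\big).
\]
This equals $u_1$ near $\partial B$ and $u_2$ near $x_0$, so $u$ is smooth. Since $|\varrho'|\leqslant1$ and $\varrho''\geqslant 0$, on $B\setminus\{x_0\}$ we have $\Delta u\geqslant\frac12(1+\varrho')\Delta u_1+\frac12(1-\varrho')\Delta u_2>R$.

Put $\hat g=\e^{2u}g$. By~\eqref{eq:conformal}, $R_{\hat g,\theta}<0$. Restrict $\gamma$ to an interval $[-2\tau,2\tau]$ along which $u=0$, $du=0$ and $R\geqslant R_0>0$. By~\eqref{eq:wgeo}, $\gamma$ is also a unit speed W-geodesic of $(\hat g,\theta)$.

\smallskip
\textit{Step 2: a model equation.} For $N>0$ let $\beta$ be supported in $(-2\tau,2\tau)$ with $\beta(t)=\vartheta(t)+Nt$ on $[-\tau,\tau]$. On $[-\tau,\tau]$ consider
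\begin{equation}\label{eq:model}
\dot y=\vartheta y+z,\qquad\dot z=\beta z-R(\gamma(t))y .
\end{equation}
The function $Y=y\exp(-\int_0^t\vartheta)$ solves
\[
\frac{d}{dt}\big(\e^{-Nt^2/2}\dot Y\big)+\e^{-Nt^2/2}R\,Y=0 .
\]
Fix $\eta\in C_c^\infty(-\tau,\tau)$ with $\eta=1$ on $[-\tau/2,\tau/2]$. There are $C_1,C_2>0$ such that for $N\geqslant1$
\[
\int_{-\tau}^{\tau}\e^{-Nt^2/2}\big(\dot\eta^2-R\eta^2\big)\,dt\leqslant C_1\e^{-N\tau^2/8}-C_2N^{-1/2}.
\]
Fix $N$ so that this is negative. By Jacobi's criterion for Sturm--Liouville equations, the solution of~\eqref{eq:model} with $(y,z)(-\tau)=(0,1)$ has a zero of $y$ in $(-\tau,\tau)$. This zero is simple, so $y$ changes sign.

\smallskip
\textit{Step 3: realising the model.} Apply Proposition~\ref{prop:beam} to $(\hat g,\theta)$, $\gamma$ and $\beta$. Let $f_m=b_m+ia_m$ represent $A_m/m$ on the unit tangent bundle of $g$, and let $F_m$ generate the thermostat of $(g,A_m/m,\theta)$.

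Let $U_m$ be the $1/m$-neighbourhood of $\Gamma([-\tau,\tau])$. On $U_m$ we have $u=O(1/m)$ and $|s(v)|=1+O(1/m)$. Passing from $\hat g$-unit vectors to $g$-unit vectors multiplies the values of a differential by $\e^{mu}$, which is bounded on $U_m$. Therefore
\[
f_m=m^{-1}\sigma\,s(v)^m+O(m^{-\infty})\quad\text{in }C^1(U_m).
\]
In particular $df_m$, and hence the first derivatives of $F_m$, are bounded on $U_m$ uniformly in $m$.

Along $\Gamma$ we have $f_m=\beta/m+O(m^{-\infty})$ with $\beta$ real, so $F_m-\dot\Gamma=a_mV=O(m^{-\infty})$. Let $\Gamma_m$ be the orbit of $F_m$ with $\Gamma_m(0)=\Gamma(0)$. By Gronwall's inequality, on $[-\tau,\tau]$ it stays in $U_m$ and at distance $O(m^{-\infty})$ from $\Gamma$. Consequently $mf_m(\Gamma_m(t))\to\beta(t)$ uniformly. The coefficients of~\eqref{eq:system} along $\Gamma_m$ thus converge uniformly to those of~\eqref{eq:model}. The sign change from Step 2 persists for large $m$, so $\Gamma_m$ has conjugate points.
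\end{proof}

\section{Non-exact forms and trapping regions}

\begin{Theorem}\label{thm:trap}
Let $g$ be any metric and suppose $\theta$ is not exact. For every sufficiently large $m$ there are a $\theta$-holomorphic differential $A$ of degree $m$ and a compact solid torus $\mathcal T\subset SM$ such that the thermostat of $(g,A,\theta)$ maps $\mathcal T$ into its interior for all positive times. This thermostat is not Anosov.
\end{Theorem}

The solid torus will lie over a neighbourhood of the curve provided by the next lemma.

\begin{Lemma}\label{lem:curve}
If $\theta$ is not exact, there are a metric $\hat g$ conformal to $g$ with $R_{\hat g,\theta}<0$ and a simple closed W-geodesic $\gamma$ of $(\hat g,\theta)$ with $\int_\gamma\theta<0$.
\end{Lemma}

\begin{proof}
We first show that whenever $R_{\hat g,\theta}<0$, every non-contractible simple closed curve is freely homotopic to a simple closed W-geodesic. Write $\hat g=\e^{2u}g_0$ with $g_0$ hyperbolic, and consider the pairs $(\e^{2ru}g_0,r\theta)$ for $r\in[0,1]$. Their curvature forms $R\,\Omega$ are affine in $r$ and hence negative. By (F4) their flows are Anosov. By structural stability with parameters~\cite[Appendix A]{LMM}, the simple closed $g_0$-geodesic in the given class continues to a continuous family of closed orbits. Their projections $\gamma_r$ vary continuously in $C^1$.

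No $\gamma_r$ has a self-tangency. Indeed, equal velocities at two different points of the parameter circle are impossible because a closed orbit is embedded in $SM$. Opposite velocities at times $t_0,t_1$ would give $\gamma_r(t_0+t)=\gamma_r(t_1-t)$ by reversibility, and so zero velocity at time $(t_0+t_1)/2$. Being embedded and having a transverse self-intersection are both $C^1$-open conditions. As $[0,1]$ is connected, $\gamma_1$ is simple.

By reversibility it suffices to achieve $\int_\gamma\theta\neq0$. If $d\theta=0$, take any conformal metric $\hat g$ with $R_{\hat g,\theta}<0$ and a simple class on which $\theta$ has a non-zero period.

If $d\theta\neq0$, let $U$ be an open disc on which $d\theta$ has no zeros. By \S\ref{sub:conformal} we can choose $\hat g$ with $R_{\hat g,\theta}<0$ and $\int_{M\setminus U}|R_{\hat g,\theta}|\,\Omega_{\hat g}<2\pi$. Let $\gamma$ be a simple closed W-geodesic that separates $M$ into surfaces $M_1,M_2$ of positive genus. Since $k=-\theta(J\dot\gamma)$ on the boundary, the Gauss--Bonnet and divergence theorems give
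\[
\int_{M_j}R_{\hat g,\theta}\,\Omega_{\hat g}=2\pi\chi(M_j)\leqslant-2\pi .
\]
So $U$ meets both $M_1$ and $M_2$, and hence it meets $\gamma$.

If $\int_\gamma\theta\neq0$ we are done. Otherwise let $\gamma_\varepsilon$ be the graph $n=\varepsilon\eta(t)$, where $\eta\geqslant0$ is a non-zero bump function supported where $\gamma(t)\in U$. By Stokes' theorem $\int_{\gamma_\varepsilon}\theta\neq0$ for small $\varepsilon>0$. Parametrise $\gamma_\varepsilon$ by arc length. The function $h_\varepsilon=k+\theta(J\dot\gamma_\varepsilon)$ along $\gamma_\varepsilon$ tends to zero in $C^\infty$. In Fermi coordinates of $\gamma_\varepsilon$ put $u_\varepsilon=\psi(n)\,n\,h_\varepsilon(t)$, with a fixed cut-off function $\psi$ equal to $1$ near $0$. By~\eqref{eq:wgeo}, $\gamma_\varepsilon$ is a W-geodesic of $(\e^{2u_\varepsilon}\hat g,\theta)$. As $u_\varepsilon\to0$ in $C^2$, this pair has negative curvature for small $\varepsilon$.
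\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Take $\hat g$ and $\gamma$ from Lemma~\ref{lem:curve} and apply Proposition~\ref{prop:beam} with $\beta=1$. We first work with $\hat g$ and find an annulus that traps a direction field of $A_m$.

Let $-\mu<0$ be the mean of $\vartheta$ over $\gamma$. There is a positive periodic function $w$ with $\dot w=(\vartheta+\mu)w$. Consider the annulus
\[
\mathcal A_m=\{|n|\leqslant w(t)/m\}
\]
and the unit vector field $e_1=\partial_t/|\partial_t|$. The curves $n\mapsto e_1(t,n)$ in $SM$ are integral curves of $H$.

Write $\sigma S^m=b+ia$ for the moment. On $\Gamma$ we have $b=1$ and $a=0$, hence $Vb=0$ and $Xb=0$. By Proposition~\ref{prop:beam}(b), equation~\eqref{eq:real} holds on $\Gamma$, and it gives $Ha=-(m-1)\vartheta$. The argument of $\sigma S^m(e_1)$ is $\arg\sigma+m\arg S(e_1)$, whose second derivatives are $O(m)$. So this argument equals $-(m-1)\vartheta n+O(mn^2)$. On $\mathcal A_m$ the modulus $|\sigma S^m|$ is bounded below by a positive constant independent of $m$. By Proposition~\ref{prop:beam}(c), for large $m$ the differential $A_m$ has no zeros on $\mathcal A_m$, and
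\[
\alpha_m:=-\tfrac1m\arg A_m(e_1,\dots,e_1)=\vartheta n+O(m^{-2})\quad\text{on }\mathcal A_m .
\]
The vector field $\xi=\cos\alpha_m\,e_1+\sin\alpha_m\,\partial_n$ satisfies $A_m(\xi,\dots,\xi)>0$. Furthermore $dn(\xi)=\vartheta n+O(m^{-2})$ and $dt(\xi)=1+O(1/m)$. On $\partial\mathcal A_m$ we obtain
\[
d\Big(|n|-\frac wm\Big)(\xi)=\frac{\vartheta w}{m}-\frac{(\vartheta+\mu)w}{m}+O(m^{-2})=-\frac{\mu w}{m}+O(m^{-2}).
\]
Thus for every large $m$, the field $\xi$ points strictly into $\mathcal A_m$ along the boundary.

Fix such an $m$, return to the metric $g$ and rescale $\xi$ to have $g$-length one. Over $\mathcal A_m$ write unit vectors as $v=\cos\alpha\,\xi+\sin\alpha\,J\xi$. Choose $0<\alpha_0<\pi/m$ so small that all vectors with $|\alpha|\leqslant\alpha_0$ point strictly inwards along $\partial\mathcal A_m$. Set
\[
\mathcal T=\{(x,v):x\in\mathcal A_m,\ |\alpha|\leqslant\alpha_0\}.
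\]
For the thermostat of $(g,-TA_m,\theta)$ we have
\[
F\alpha=X\alpha-V\theta-T|A_m|_g\sin(m\alpha).
\]
For large $T>0$ this is negative where $\alpha=\alpha_0$ and positive where $\alpha=-\alpha_0$. Hence $F$ points strictly inwards on every face of $\mathcal T$, and $\phi_t(\mathcal T)\subset\operatorname{int}\mathcal T$ for $t>0$.

Every periodic point in $\mathcal T$ lies in $\phi_1(\mathcal T)$. The non-empty open set $\operatorname{int}\mathcal T\setminus\phi_1(\mathcal T)$ therefore meets no closed orbit. By (F3) the flow is not Anosov.
\end{proof}

We can now prove the characterisation stated in the introduction.

\begin{Theorem}\label{thm:char}
For a metric $g$ and a $1$-form $\theta$ on $M$ the following are equivalent:
\begin{itemize}
\item[(i)] for every $m\geqslant2$, the thermostat of $(g,A,\theta)$ is Anosov for all $\theta$-holomorphic differentials $A$ of degree $m$, including $A=0$;
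\item[(ii)] the same holds for infinitely many $m$;
\item[(iii)] $\theta=du$ for some function $u$, and the curvature of $\e^{-2u}g$ is non-positive and does not vanish identically along any complete geodesic of $\e^{-2u}g$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $\theta=du$, then by \S\ref{sub:conformal} we may replace $(g,A,\theta)$ with $(\e^{-2u}g,\e^{-(m-1)u}A,0)$. So (iii) implies (i) by Theorem~\ref{thm:anosov}. Clearly (i) implies (ii).

Assume (ii). Theorem~\ref{thm:trap} shows that $\theta$ is exact, so we may suppose $\theta=0$. Theorem~\ref{thm:conj} and (F2) then give $K_g\leqslant0$. Finally, Theorem~\ref{thm:anosov} with $A=0$ excludes geodesics along which $K_g$ vanishes.
\end{proof}

\begin{Remark}
Suppose $R_{g,\theta}<0$ and $A$ is $\theta$-holomorphic. Define $u$ by $\e^{2u}=(m-1)|A|_g^2-R_{g,\theta}$. Then the triple $(\e^{2u}g,\e^{(m-1)u}A,\theta+du)$ solves~\eqref{eq:hol} and~\eqref{eq:vortex}. Hence the solutions of these equations over a fixed negatively curved Weyl structure are all Anosov precisely when $\theta$ is exact. In particular, the two equations alone do not imply the Anosov property; compare~\cite[Remark 5.4]{MP19}.
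\end{Remark}

\section{Counterexamples in prescribed degrees}

Theorem~\ref{thm:conj} applies to every metric with a point of positive curvature, at the price of a large degree. If we may choose the metric, then any non-zero differential will do.

\begin{Proposition}
Let $g$ be hyperbolic and let $A\neq0$ be holomorphic of degree $m\geqslant2$. There are metrics $g'$ conformal to $g$, arbitrarily $C^1$-close to $g$ and with Anosov geodesic flow, such that the thermostat of $(g',A)$ has conjugate points.
\end{Proposition}

\begin{proof}
Choose an embedded projected orbit $\gamma:[-2\tau,2\tau]\to M$ of the thermostat of $(g,A)$ along which $a\neq0$. Let $\psi\in C_c^\infty(-2\tau,2\tau)$ equal $1$ on $[-\tau,\tau]$, and let $\eta\in C_c^\infty(-1,1)$ satisfy $\eta(r)=r^2$ near $0$. Put
\[
u_\varepsilon=-N\varepsilon^2\eta(n/\varepsilon)\psi(t),\qquad g_\varepsilon=\e^{2u_\varepsilon}g .
\]
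Since $u_\varepsilon$ and $du_\varepsilon$ vanish along $\gamma$, this curve remains a projected orbit for $(g_\varepsilon,A)$, with the same values of $a$ and $b$. On $[-\tau,\tau]$ we have $K_{g_\varepsilon}=2N-1$ along $\gamma$. Eliminating $z$ from~\eqref{eq:system} gives $\ddot y-mb\dot y+(2N+h(t))y=0$, with $h$ independent of $N$ and $\varepsilon$. By Sturm comparison there are conjugate points for large $N$. Fix such an $N$.

As $\varepsilon\to0$, we have $g_\varepsilon\to g$ in $C^1$. The curvatures $K_{g_\varepsilon}$ are uniformly bounded and equal $-1$ outside the $\varepsilon$-neighbourhood of $\gamma$. We claim that the time spent in this neighbourhood by a $g_\varepsilon$-geodesic of length one tends to zero uniformly. Otherwise a sequence of such geodesics converges to a $g$-geodesic which, by Fatou's lemma, lies on $\gamma$ for a set of times of positive measure. But the geodesic curvature of $\gamma$ never vanishes, so its intersections with a geodesic are isolated. This proves the claim.

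Hence $\int_0^1|K_{g_\varepsilon}+1|\,dt\to0$ uniformly over all unit speed $g_\varepsilon$-geodesics. The time-one matrices of $\ddot y+K_{g_\varepsilon}y=0$ therefore converge uniformly to the constant hyperbolic matrix given by $\ddot y=y$. By the cone criterion, the geodesic flow of $g_\varepsilon$ is Anosov for small $\varepsilon$.
\end{proof}

Finally, Theorem~\ref{thm:anosov} does not extend to sums of differentials.

\begin{Proposition}
For every metric $g$ and all integers $2\leqslant m<m'$ there are holomorphic differentials $A,A'$ of degrees $m,m'$ such that the thermostat with $\lambda=a+a'$ has conjugate points.
\end{Proposition}

\begin{proof}
In each degree there are two linearly independent holomorphic differentials, and their quotient is a local coordinate at all but finitely many points. So there is a point $x_0$ at which differentials of both degrees have simple zeros. Choose a holomorphic coordinate $\zeta$ centred at $x_0$ with $g=|d\zeta|^2$ at $x_0$. After multiplying by constants,
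\[
A=(c\zeta+O(\zeta^2))\,d\zeta^m,\qquad A'=(c'\zeta+O(\zeta^2))\,d\zeta^{m'},
\]
where $c,c'\in\R$ are determined by $c+c'=-1$ and $mc+m'c'=0$.

Consider the thermostat with $\lambda=T^2(a+a')$. Use the coordinate $Z=T\zeta$, multiply time by $T$, and let $\alpha$ be the angle between $v$ and the real direction. As $T\to\infty$, the rescaled thermostats converge smoothly on compact sets to the thermostat on the Euclidean plane with
\[
\lambda_\infty=\operatorname{Im}\big(Z\,(c\,\e^{im\alpha}+c'\e^{im'\alpha})\big).
\]
The real axis with $\alpha=0$ is an orbit of this limit. Along it $\lambda_\infty=V\lambda_\infty=0$ and $H\lambda_\infty=-1$, so~\eqref{eq:jacobi} reads $\ddot y+y=0$. The solution $\sin t$ changes sign at $t=\pi$, and this persists for large $T$. Hence $T^2A$ and $T^2A'$ have the required property.
\end{proof}

\end{document}
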